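# Components of subgroups with few orbits in quasiprimitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daldegan and Schneider proved that a transitive nonabelian characteristically simple subgroup of a finite quasiprimitive group with nonabelian socle lies in the socle. We prove that the same holds for every component of an arbitrary subgroup with at most six orbits, and that six is best possible. For wreath products in product action we determine the corresponding sharp bound for every alphabet size. We also determine the possible components of transitive subgroups of affine groups and, more generally, of holomorphs of soluble groups.

## 1. Introduction

All groups and sets are finite. A *component* of a group $H$ is a subnormal quasisimple subgroup. The *layer* $E(H)$ is the subgroup generated by the components.

### Previous results

Liebeck, Praeger and Saxl [LPS] gave a general description of the transitive subgroups of primitive groups. Transitive simple subgroups of wreath products in product action were classified by Baddeley, Praeger and Schneider [BPS]. Transitive simple subgroups of quasiprimitive groups were studied by Li, Wang and Xia [LWX].

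The strongest containment theorems of this kind known to us are due to Daldegan and Schneider [DS, Theorems 1.1, 1.2 and 1.3(0)]. Let $H\cong T^k$ be **transitive**, with $T$ nonabelian simple. They proved the following.

1. If $H\le \operatorname{Sym}(\Gamma)\wr S_n$ in product action, then $H$ lies in the base group.
2. If $H\le G$ and $G$ is quasiprimitive with nonabelian socle, then $H\le\operatorname{soc}(G)$.
3. If $H$ lies in a primitive affine group, then $T\cong \mathrm{PSL}_2(7)$ and the degree is $8^k$.

Their proof of (3) uses a theorem of Baumeister on the irreducible case. Byott [By2] later classified the insoluble transitive affine groups that are irreducible and have soluble point stabilisers.

### New results

We remove every assumption on the structure of $H$. In (1) and (2) we also replace transitivity by the best possible bound on the number of orbits.

**Theorem A.** *Let $G\le\operatorname{Sym}(\Omega)$ be quasiprimitive with nonabelian socle, and let $H$ be any subgroup of $G$ with at most six orbits on $\Omega$. Then*
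$$E(H)\le \operatorname{soc}(G).$$
*This is false if six is replaced by seven.*

For example, if such an $H$ is a direct product of nonabelian simple groups, not necessarily isomorphic, then $H\le\operatorname{soc}(G)$. If $H$ merely has no nontrivial abelian normal subgroup, then $\operatorname{soc}(H)\le\operatorname{soc}(G)$.

**Theorem B.** *Let $|\Gamma|=q\ge2$, and put*
$$f(2)=2,\qquad f(3)=3,\qquad f(4)=6,\qquad f(q)=7\quad(q\ge5).$$
*If $H\le\operatorname{Sym}(\Gamma)\wr S_n$ has fewer than $f(q)$ orbits on $\Gamma^n$, then $E(H)\le\operatorname{Sym}(\Gamma)^n$. For every $q$, there are an integer $n$ and a subgroup with exactly $f(q)$ orbits for which this conclusion fails.*

The next theorem covers quasiprimitive groups with abelian socle. It assumes nothing about irreducibility or point stabilisers. We regard $N$ as a regular normal subgroup of its holomorph $\operatorname{Hol}(N)$.

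**Theorem C.** *Let $N$ be soluble, let $H\le\operatorname{Hol}(N)$ be transitive, and let $L$ be a component of $H$. Then:*

- *$L$ is isomorphic to $\mathrm{PSL}_2(7)$ or $\mathrm{SL}_2(7)$;*
- *$[N,L]$ is a $2$-group;*
- *every $L$-orbit has length $8$ or $16$.*

*Both groups occur with $N$ elementary abelian.*

In particular, a transitive subgroup of $\mathrm{AGL}_d(p)$ has no components when $p$ is odd. Transitivity cannot be weakened here, since $\mathrm{GL}_d(p)$ has two orbits.

**Corollary D.** *If a finite skew brace has soluble additive group, then its multiplicative group $H$ has no components. Equivalently, the Fitting subgroup of $H$ contains its own centraliser.*

Byott's conjecture that such an $H$ must be soluble is false [DFT], although it holds for supersoluble additive groups [Da2]. Byott [By1] excluded nonabelian simple $H$, and Tsang [Ts] excluded quasisimple $H$. Damele [Da1] excluded products of two nonabelian simple groups when the additive group is supersoluble. Corollary D excludes every group with a component, for every soluble additive group.

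Two ideas are borrowed. Comparing the orbits of a centralised subgroup of the base group with the prime powers dividing $n!$ comes from [DS]. Guralnick's theorem was applied to transitive affine groups in [By2]. We do not extend the explicit lists of embeddings in [DS, Theorem 1.3(1)–(4)].

## 2. Tools

We use the following standard facts; see [As, §31] for those on components.

- Distinct components commute. If $L$ is a component of $H$ and $K\trianglelefteq H$, then $L\le K$ or $[L,K]=1$.
- A component of $H$ is a component of each subgroup containing it. Under a homomorphism of $H$, its image is trivial or a component of the image of $H$.
- A perfect group has no orbit of length $2$, $3$ or $4$.
- Every orbit length of a subnormal subgroup of a transitive group divides the degree. This follows by induction along a subnormal series.
- Legendre's formula gives $v_p(n!)\le (n-1)/(p-1)$, and $2^{n-1}\mid n!$ only if $n$ is a power of $2$.

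We also use the Schur multipliers of $A_n$, $M_{12}$ and $\mathrm{PSL}_2(s)$, and three consequences of the classification of finite simple groups. The first is Schreier's conjecture: $\operatorname{Out}(Q)$ is soluble for every simple group $Q$. The other two follow.

**Lemma 2.1.** *Let $P$ be primitive of degree $n\ge6$, not containing $A_n$. Then $|P|<3^{n-1}/2$, unless $(P,n)=(\mathrm{AGL}_3(2),8)$ or $(M_{12},12)$.*

*Proof.* Maróti [Ma] proved that $|P|<50n^{\sqrt n}$, which suffices for $n\ge15$. For $n=6,\dots,14$, the primitive groups are listed in [Si]. Apart from the two exceptions, the largest orders are, respectively,
$$120,\ 168,\ 336,\ 1512,\ 1440,\ 7920,\ 7920,\ 5616,\ 2184.\qquad\square$$

**Theorem 2.2** (Guralnick [Gu]). *Let $T$ be a nonabelian simple transitive group of prime power degree $p^e$. Then one of the following holds.*

(a) *$T=A_{p^e}$ in its natural action.*

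(b) *$T=\mathrm{PSL}_m(s)$ on points or hyperplanes, and $p^e=(s^m-1)/(s-1)$.*

(c) *$T=\mathrm{PSL}_2(11)$ or $M_{11}$ of degree $11$, or $T=M_{23}$ of degree $23$.*

(d) *$T=\mathrm{PSU}_4(2)$ of degree $27$.*

In this list the permutation character is determined by $T$ and $p$.

## 3. Proof of Theorem B

Write $\operatorname{orb}(H)$ for the number of $H$-orbits on $\Gamma^n$. We call elements of $\Gamma^n$ *words*, and elements of $\{1,\dots,n\}\times\Gamma$ *letters*. The wreath product acts faithfully on letters. A word is a set consisting of one letter from each coordinate.

### 3.1 Sharpness

**The case $q\ge4$.** Take $H=\operatorname{Sym}(\Gamma)\times S_5$, with the first factor acting diagonally on $\Gamma^5$. Its orbits correspond to the partitions of $5$ into at most $q$ parts. There are $6$ of these if $q=4$, and $7$ if $q\ge5$. The component $A_5\le S_5$ moves coordinates.

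For the other two cases we average fixed points. The number of words fixed by an element $g$ is a product over its cycles on coordinates. A cycle of length $c$ contributes the number of letters fixed by $g^c$ in one coordinate of that cycle.

**The case $q=3$.** Take $H=\Gamma\mathrm L_2(4)$, of order $360$. The letters are the nonzero vectors of $\mathbb F_4^2$, and the coordinates are the five one-dimensional subspaces.

The identity fixes $243$ words, and each of the $15$ transvections fixes $27$. The $24$ elements of order $5$ fix $3$ words each. So do the $120$ elements inducing a transposition or a $4$-cycle on coordinates. Every other element has a linear power with an eigenvalue in $\mathbb F_4\setminus\{0,1\}$, and so fixes no word. Hence
$$\operatorname{orb}(H)=(243+15\cdot27+144\cdot3)/360=3.$$
The component $\mathrm{SL}_2(4)$ moves coordinates.

**The case $q=2$.** Take $H=\mathrm{GL}_2(5)/\{\pm1\}$, of order $240$. The letters are the pairs $\pm v$ of nonzero vectors of $\mathbb F_5^2$, and the coordinates are the six one-dimensional subspaces.

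The identity fixes $64$ words. The $15$ conjugates of the image of $\operatorname{diag}(1,-1)$ fix $16$ each. The $44$ elements of order $3$ or $5$ fix $4$ each. Every other element has a power with an eigenvalue $\pm2$, and so fixes no word. Hence
$$\operatorname{orb}(H)=(64+15\cdot16+44\cdot4)/240=2.$$
The component $\mathrm{PSL}_2(5)$ moves coordinates.

### 3.2 Reduction

**Lemma 3.1.** *Let $H\le\operatorname{Sym}(\Gamma)\wr S_n$. Let $\Delta$ be a set of coordinates whose distinct $H$-translates are disjoint. Then its setwise stabiliser $H_\Delta$ has at most $\operatorname{orb}(H)$ orbits on $\Gamma^\Delta$.*

*Proof.* For an $H_\Delta$-orbit $X$ on $\Gamma^\Delta$, put
$$X^*=\{\omega\in\Gamma^n:(\omega^h)|_\Delta\in X\text{ for all }h\in H\}.$$
The condition imposed by $h$ involves only the coordinates in $\Delta^{h^{-1}}$. Elements giving the same translate impose the same condition. Distinct translates are disjoint, so $X^*$ is nonempty. The sets $X^*$ are $H$-invariant and pairwise disjoint. $\square$

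Suppose that the containment assertion of Theorem B is false. Among counterexamples over all alphabets, choose one with $n$ least. Thus $\operatorname{orb}(H)<f(q)$, and some component $L$ moves a coordinate. In particular $n\ge5$. Put
$$M=\langle L^h:h\in H\rangle,\qquad K=H\cap\operatorname{Sym}(\Gamma)^n,\qquad \bar H=H/K\le S_n.$$
No conjugate of $L$ lies in $K$, so $[M,K]=1$.

*The group $M$ is transitive on coordinates.* Let $\Delta$ be an $M$-orbit containing a coordinate moved by $L$. By Lemma 3.1, the group induced by $H_\Delta$ on $\Gamma^\Delta$ is again a counterexample. Hence $|\Delta|=n$.

*The group $\bar H$ is primitive.* Suppose it has blocks of size $s$, with $1<s<n$. Then $H\le\operatorname{Sym}(\Gamma^s)\wr S_{n/s}$. The normal closure $M$ of $L$ moves a block, so $L$ does too. Since $f(q^s)\ge f(q)$, this is a counterexample with fewer coordinates, a contradiction.

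If $\bar H$ is almost simple, every conjugate of $L$ maps onto $\operatorname{soc}(\bar H)$. Distinct conjugates commute, so in this case
$$M=L,\qquad L\cap K=Z(L),\qquad L/Z(L)\cong\operatorname{soc}(\bar H).\tag{3.1}$$

Call the $M$-orbits on letters *colours*, and let $a$ be their number. A colour has the same number of letters in every coordinate; call this number its *width*. A width is the index of a subgroup in the stabiliser $M_1$ of the first coordinate. If $n=5$, then (3.1) gives $M_1\cong A_4$ or $\mathrm{SL}_2(3)$. Therefore
$$\text{if }n=5,\text{ no colour has width }2\text{ or }5.\tag{3.2}$$

The multiplicities of the colours in a word form a partition of $n$, which we call its *pattern*. Since $H$ permutes the colours, it preserves patterns. Every partition of $n$ into at most $a$ parts occurs as a pattern.

**Lemma 3.2.** *Assign a colour to each coordinate, using exactly $j$ colours, all of width $b$. Let $X$ be the set of $b^n$ words with this assignment. Let $P\le S_n$ be the stabiliser of the partition of the coordinates by assigned colour. Then $X$ meets at least $b^{n-j}/|P|$ orbits of $H$. It meets at least two unless $b^{n-j}$ divides $|P|$.*

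*Proof.* The group $H$ permutes the sets of words defined by colour assignments. Hence two words of $X$ in the same $H$-orbit are in the same orbit of the setwise stabiliser $H_X$.

The group $K_X=K\cap H_X$ preserves each of the $j$ colours. It centralises $M$, so it induces a semiregular group on each of them. This group preserves the $b$ letters of that colour in any coordinate, so its order divides $b$.

Also $H_X/K_X$ embeds in $P$. Thus the group induced by $H_X$ on $X$ has order dividing $b^j|P|$. Both assertions follow. $\square$

### 3.3 The group $M$ is transitive on letters

First we show that $H$ is transitive on letters. Otherwise let $\Lambda$ be an $H$-orbit on letters. It meets each coordinate in a nonempty proper subset. Hence the $H$-invariant function $\omega\mapsto|\omega\cap\Lambda|$ takes $n+1$ values. This forces $n=5$ and $q\ge5$, and the six level sets are the $H$-orbits.

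If all colours have width $1$, there are seven patterns, a contradiction. So by (3.2) some colour has width $b\ge3$. The words entirely of this colour lie in one level set. But $b^4\nmid120$, so they meet at least two orbits by Lemma 3.2. This is again a contradiction.

Thus all colours have the same width $b$, and $q=ab$. If $b=1$, the number of patterns is at least $3,5,6,7$ for $q=2$, $q=3$, $q=4$, $q\ge5$, respectively. This is at least $f(q)$, so $b\ge2$.

Suppose that $a\ge2$. We apply Lemma 3.2 in four cases.

- **$n=5$.** Here $b\ge3$. The patterns $(5)$, $(4,1)$ and $(3,2)$ give at least $2$, $2$ and $3$ orbits, because $b^4\nmid120$, $b^3/24>1$ and $b^3/12>2$. This gives seven orbits.
- **$n\ge6$ and $a\ge3$.** There are at least seven patterns.
- **$n\ge6$, $a=2$ and $b\ge3$.** There are $\lfloor n/2\rfloor+1\ge4$ patterns. Since $b$ is divisible by $4$ or by an odd prime, $b^{n-2}\nmid n!$. Each pattern therefore gives at least two orbits, making at least eight.
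- **$n\ge6$ and $a=b=2$.** Here $f(q)=6$. For $n\ge10$ there are at least six patterns. The pattern $(n)$ gives at least two orbits unless $n$ is a power of $2$. The pattern $(n-1,1)$ does so unless $n-1$ is a power of $2$. Hence there are at least $4+2$ orbits for $n=6,7$, and at least $5+1$ for $n=8,9$.

Each case is a contradiction, so $a=1$.

### 3.4 Completion of the proof

Now $M_1$ is transitive on $\Gamma$. The group $K$ is semiregular on letters, so $|K|$ divides $q$. Consequently
$$\operatorname{orb}(H)\ge \frac{q^n}{|K||\bar H|}\ge\frac{q^{n-1}}{|\bar H|}.\tag{3.3}$$
If $M_1$ induces on $\Gamma$ a group with trivial centraliser in $\operatorname{Sym}(\Gamma)$, then $K=1$.

**Case 1: $\bar H$ does not contain $A_n$.** Then $n\ge6$. Also $\bar H\ne\mathrm{AGL}_3(2)$, because $\bar H$ has a component.

If $q=2$, then $H$ is transitive, so $2^{n-1}$ divides $|\bar H|$. Thus $\bar H$ contains a Sylow $2$-subgroup of $S_n$, and hence a transposition. Primitivity gives $\bar H=S_n$, a contradiction.

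Let $q\ge3$. Unless $(\bar H,n)=(M_{12},12)$, Lemma 2.1 and (3.3) give
$$\operatorname{orb}(H)>2(q/3)^{n-1}.$$
The right side is $2$ for $q=3$, and exceeds $8$ for $q\ge4$. Both are contradictions.

If $(\bar H,n)=(M_{12},12)$, then $M_1$ is a central extension of $M_{11}$ with kernel of order at most $2$. It has no transitive action of degree $3$. So $q\ge4$, and $\operatorname{orb}(H)\ge4^{11}/95040>7$, a contradiction.

In the remaining cases $\bar H\ge A_n$, so $M=L$ is a perfect central extension of $A_n$ by (3.1). Recall that double transpositions lift to elements of order $4$ in the double cover of $A_n$.

**Case 2: $n\ge7$.** The group $M_1$ is quasisimple. Indeed, the double cover remains nonsplit over $A_{n-1}$. The triple cover of $A_7$ remains nonsplit over $A_6$, whose index is prime to $3$. Hence every proper subgroup of $M_1$ has index at least $n-1$, and
$$\operatorname{orb}(H)\ge\frac{(n-1)^{n-1}}{n!}\ge\frac{6^6}{7!}>7.$$
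Here we used that the middle expression increases with $n$.

**Case 3: $n=6$.** We have $M_1=Y\times Z_3$, where $Y\cong A_5$ or $\mathrm{SL}_2(5)$, and $Z_3\le Z(L)$ has order $1$ or $3$. Thus $q\ne2,4$.

If $q\ge6$, then (3.3) gives $\operatorname{orb}(H)\ge6^5/720>7$. If $q=5$, then $M_1$ induces $A_5$, so $K=1$ and $\operatorname{orb}(H)\ge5^6/720>7$.

If $q=3$, then $|Z_3|=3$, the order of $H$ divides $2160$, and $H$ has at most two orbits on the $729$ words. The number $729$ does not divide $2160$. Its only expression as a sum of two divisors of $2160$ is $720+9$. So $H$ has an orbit of length $9$. The central subgroup $Z_3\le K$ of $L$ has three orbits of length $3$ on it. Thus $L$ induces a nontrivial subgroup of the soluble group $S_3\wr S_3$, which is impossible because $L$ is perfect.

**Case 4: $n=5$.** By (3.2), $q\ne2,5$.

If $q\ge6$, then $\operatorname{orb}(H)\ge6^4/120>7$. If $q=4$, then $M_1$ induces $A_4$, so $K=1$ and $\operatorname{orb}(H)\ge4^5/120>7$. If $q=3$, then $|H|$ divides $360$. But $243$ is neither a divisor of $360$ nor a sum of two divisors, so $\operatorname{orb}(H)\ge3$.

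All cases are contradictory, and Theorem B is proved. $\square$

## 4. Proof of Theorem A

We prove a more general statement, which does not require quasiprimitivity.

**Theorem 4.1.** *Let $N\le\operatorname{Sym}(\Omega)$ be transitive, nonabelian and characteristically simple. Suppose that $H\le\operatorname{Sym}(\Omega)$ normalises $N$ and has at most six orbits. Then $E(H)$ induces inner automorphisms on $N$.*

*Proof.* Write $N=Q_1\times\dots\times Q_r$, with each $Q_i$ isomorphic to the simple group $Q$. For a set $A$ of indices, let $N_A=\prod_{i\in A}Q_i$ and let $\pi_A:N\to N_A$ be the projection. Write $A'$ for the complement of $A$. Fix $\alpha\in\Omega$ and a component $L$ of $H$.

**Step 1: an invariant partition of the simple factors.** Let
$$J=\{i:\pi_i(N_\alpha)=Q_i\},\qquad D=\pi_J(N_\alpha).$$
By Scott's lemma [Sc, p. 328], the subdirect subgroup $D$ of $N_J$ is a direct product of full diagonal subgroups $D_A\le N_A$, where $A$ runs through a partition of $J$.

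By Goursat's lemma, $D/(N_\alpha\cap N_J)$ is a quotient of $\pi_{J'}(N_\alpha)$. The latter lies in a direct product of proper subgroups of $Q$, so it has no composition factor isomorphic to $Q$. Hence $D\le N_\alpha$. Since $N_\alpha$ contains no $Q_i$, every part of the partition of $J$ has size at least two.

Extend this to a partition $\mathcal P$ of $\{1,\dots,r\}$ by adding singletons. Then $\pi_A(N_\alpha)<N_A$ for every $A\in\mathcal P$. The stabiliser $(NH)_\alpha$ normalises $N_\alpha$, so it preserves $\mathcal P$. Since $NH=N(NH)_\alpha$, the group $NH$ preserves $\mathcal P$.

**Step 2: $L$ fixes every part.** For $A\in\mathcal P$, let $\Gamma_A$ be the set of $N_{A'}$-orbits on $\Omega$. As an $N_A$-set, it is the coset space of $\pi_A(N_\alpha)$. Thus $|\Gamma_A|\ge5$.

An element $g\in NH$ maps $\Gamma_A$ bijectively to $\Gamma_{A^g}$. This defines a product action of $NH$ for which the natural map
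$$\Omega\longrightarrow\prod_{A\in\mathcal P}\Gamma_A$$
is equivariant. The map is onto, because $N=\prod_A N_A$ is transitive on the product.

For each $H$-orbit $\mathcal O$ on $\mathcal P$, the group $H$ therefore has at most six orbits on $\prod_{A\in\mathcal O}\Gamma_A$. Theorem B shows that $L$ fixes every $A\in\mathcal O$. Lemma 3.1 shows that the stabiliser $H_A$ has at most six orbits on $\Gamma_A$.

**Step 3: $L$ fixes every index in each part.** Let $A\in\mathcal P$ have size $k\ge2$. Identify $N_A$ with $Q^k$ so that $D_A=\{(x,\dots,x):x\in Q\}$. Then $\Gamma_A$ is the set of right cosets of $D_A$. We lift this diagonal action to a product action.

Let
$$X=Q^k\rtimes(\operatorname{Aut}(Q)\times S_k)\le\operatorname{Sym}(Q)\wr S_k$$
act on the set $Q^k$ by right multiplications, simultaneous automorphisms and coordinate permutations. The left multiplications by elements of $D_A$ form a normal subgroup $D^*\cong Q$ of $X$. It lies in the base group, and its orbits are the points of $\Gamma_A$.

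By the standard description of diagonal groups [DM, §4.5], $X/D^*$ acts faithfully on $\Gamma_A$ as the full normaliser of $N_A$ in $\operatorname{Sym}(\Gamma_A)$. Its action on the simple factors of $N_A$ agrees with the action on coordinates.

Let $\widehat H$ and $\widehat L$ be the full preimages in $X$ of the groups induced by $H_A$ and $L$. Since $D^*\le\widehat H$, the group $\widehat H$ has at most six orbits on $Q^k$.

Suppose that $L$ moves an index in $A$. Then $\widehat L/D^*$ is quasisimple. By Schreier's conjecture, its image in $\operatorname{Out}(D^*)$ is trivial. Hence
$$\widehat L=D^*\times C,\qquad C=C_{\widehat L}(D^*).$$
The group $C$ is quasisimple and subnormal in $\widehat H$. It moves coordinates, because $\widehat L$ does and $D^*$ does not. This contradicts Theorem B, since $|Q|\ge5$.

Thus $L$ normalises every $Q_i$. By Schreier's conjecture again, it induces inner automorphisms on each $Q_i$, and hence on $N$. $\square$

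*Proof of Theorem A.* The socle $N$ of $G$ is transitive. It is either a minimal normal subgroup or the product of two isomorphic regular minimal normal subgroups. So $N$ is characteristically simple, and $C_G(N)=1$. Theorem 4.1 gives $E(H)\le NC_G(N)=N$.

For sharpness, take $G=S_q\wr S_5$ with $q\ge5$. It is primitive in product action, with socle $A_q^5$. The subgroup $S_q\times S_5$ of §3.1 has seven orbits and a component outside the socle. $\square$

## 5. Proof of Theorem C

### 5.1 Affine groups

Let $V$ be a vector space over $\mathbb F_p$. A $p'$-element $g\in\mathrm{AGL}(V)$ has a fixed point, by averaging, and $V=C_V(g)\oplus[V,g]$. Therefore
$$\text{the proportion of points fixed by }g\text{ is }|[V,g]|^{-1}.\tag{5.1}$$

**Lemma 5.1.** *Suppose that all orbits of $Y\le\mathrm{AGL}(V)$ have $p$-power length. If $Y$ fixes a point, then $Y$ is a $p$-group.*

*Proof.* Take the fixed point as origin. The orbits of $Y$ on each composition factor $U$ of $V$ also have $p$-power length. A Sylow $p$-subgroup fixes a nonzero vector of $U$. The orbit of this vector has length prime to $p$, and hence length $1$. So every composition factor is trivial, and $Y$ is unipotent. $\square$

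**Proposition 5.2.** *Let $L\le\mathrm{AGL}(V)$ be quasisimple, with all orbits of $p$-power length. Then $p=2$, the group $L$ is $\mathrm{PSL}_2(7)$ or $\mathrm{SL}_2(7)$, and every orbit has length $8$ or $16$.*

*Proof.* Put $Z=Z(L)$ and $T=L/Z$. By Lemma 5.1, every point stabiliser $L_\alpha$ is proper. Since $L$ is perfect, $L_\alpha Z$ is also proper. So $T$ acts on the $Z$-orbits within any $L$-orbit as in Theorem 2.2. The degree $p^e$ and the permutation character $\chi$ of this action do not depend on the $L$-orbit.

Every $p'$-element $\bar g\in T$ lifts to a $p'$-element $g\in L$. The group $Z$ induces a regular abelian $p$-group on each of its orbits, and such a group is self-centralising. So if $g$ preserves a $Z$-orbit, it fixes that orbit pointwise. It follows that $g$ fixes the proportion $\chi(\bar g)/p^e$ of every $L$-orbit. By (5.1),
$$\chi(\bar g)=\frac{p^e}{|[V,g]|}.\tag{5.2}$$
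In particular, $\chi(\bar g)\in\{1,p,p^2,\dots\}$ for every $p'$-element $\bar g$. We check the cases of Theorem 2.2.

In case (a), take a $3$-cycle if $p\ne3$, and a double transposition if $p=3$. Its number of fixed points is greater than $1$ and prime to $p$, a contradiction.

In case (c), the degree is $p$ and a point stabiliser is a nontrivial $p'$-group. By (5.2), each of its nonidentity elements fixes exactly one point. Then $T$ is a Frobenius group, contrary to simplicity.

In case (d), an element of order $5$ fixes $1$, $3$ or $9$ points by (5.2). None of these is congruent to $27$ modulo $5$.

In case (b), $p\nmid s$. If $m\ge3$, a transvection fixes
$$\frac{s^{m-1}-1}{s-1}=p^e-s^{m-1}$$
points. This is greater than $1$ and prime to $p$. Hence $m=2$. If $s$ is even, then $p$ is odd, and an element of order $s-1$ is a $p'$-element with exactly two fixed points. This is impossible.

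So $s$ is odd, $p=2$, and $s=2^e-1$ with $e\ge3$. A prime power of this form is prime. Thus $L$ is $\mathrm{PSL}_2(s)$ or $\mathrm{SL}_2(s)$.

Let $u\in L$ have order $s$. Since $\chi(\bar u)=1$, equation (5.2) gives $\dim[V,u]=e$. The element $u$ is conjugate to $u^c$ for every nonzero square $c$ modulo $s$. It therefore has at least $(s-1)/2$ distinct eigenvalues other than $1$ over $\overline{\mathbb F}_2$. Thus $2^{e-1}-1\le e$, which gives $e=3$ and $s=7$.

Finally $|L:L_\alpha Z|=8$ and $|Z|\le2$, so every orbit has length $8$ or $16$. $\square$

### 5.2 Soluble groups

We prove the three assertions of Theorem C by induction on $|N|$. Choose a minimal normal subgroup $V$ of $NH$ inside $N$. It is an elementary abelian $p$-group.

The $V$-orbits form a block system on which $N/V$ acts regularly. The group $H$ induces on it a transitive subgroup of $\operatorname{Hol}(N/V)$.

Each block $\Delta$ is an affine space with translation group $V$. The stabiliser $H_\Delta$ acts transitively and affinely on $\Delta$, with linear part given by conjugation on $V$. Since $L_\Delta$ is subnormal in $H_\Delta$,
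$$\text{every subnormal subgroup of }L_\Delta\text{ has orbits of }p\text{-power length on }\Delta.\tag{5.3}$$

**Case 1: $L$ fixes every block.** Then $[N,L]\le V$. Suppose that $L$ acts trivially on one block. Then it centralises $V$, so it acts by translations on every block. Being perfect, it acts trivially everywhere, a contradiction. Hence $L$ induces a quasisimple group on every block. Proposition 5.2 now gives $p=2$ and all three assertions.

**Case 2: $L$ moves a block.** By induction, $L/Z(L)\cong\mathrm{PSL}_2(7)$, so $L$ is $\mathrm{PSL}_2(7)$ or $\mathrm{SL}_2(7)$. Also $[N,L]V/V$ is a $2$-group, and every $L$-orbit on blocks has length $8$ or $16$. Fix a block $\Delta$. Then $L_\Delta=F\times Z_0$, where $F$ is the Frobenius group of order $21$ and $Z_0\le Z(L)$.

We show that $[N,L]$ is a $2$-group. This is clear if $p=2$, so let $p$ be odd.

We claim that $L$ centralises $V$. Since $L$ is quasisimple, it suffices to find a nonidentity element of $F$ acting trivially on $\Delta$. If $p\ne7$, the subgroup of order $7$ acts trivially by (5.3).

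If $p=7$, the $F$-orbits on $\Delta$ have length $1$ or $7$. Let $t\in F$ have order $3$. Suppose that all these orbits have length $7$. Then $t$ fixes one point in each, so $\dim[V,t]=1$ by (5.1). Thus $t$ has determinant different from $1$ on $V$. This is impossible, because $V$ is a module for the perfect group $L$. So $F$ fixes a point, and $t$ acts trivially on $\Delta$ by Lemma 5.1. This proves the claim.

The normal subgroup $C_{NH}(V)$ contains $L$, and therefore contains $[N,L]$. Hence
$$[N,L]V=P\times V,$$
where $P$ is a $2$-group normalised by $N$ and $L$. The group $L$ centralises both $N/PV$ and $PV/P$. Since $L$ is perfect, the three subgroups lemma shows that it centralises $N/P$. Thus $[N,L]\le P$, as required.

For every $p$ we now have $[N,L]\le O_2(N)$. On the set of $O_2(N)$-orbits, $L$ centralises the soluble regular group $N/O_2(N)$. The centraliser of a regular group is isomorphic to that group, so the perfect group $L$ fixes every $O_2(N)$-orbit.

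These orbits are blocks for $H$ of $2$-power size, and $L$ is subnormal in the stabiliser of each. Hence every $L$-orbit has $2$-power length. This length is a multiple of $8$, by the action on $V$-orbits, and it divides $336$. So it is $8$ or $16$, and the induction is complete.

### 5.3 Both groups occur

Let $U=\mathbb F_2^3$. It is classical that $\mathrm{AGL}(U)$ has a transitive subgroup $T\cong\mathrm{PSL}_2(7)$; explicit matrices are given in [By2, §4].

This subgroup is a complement to $U$ with no fixed point, so $H^1(\mathrm{GL}(U),U)\ne0$. Twisting by the inverse-transpose automorphism gives $H^1(\mathrm{GL}(U),U^*)\ne0$. Hence there is a nonsplit extension of $\mathrm{GL}(U)$-modules
$$0\to Z\to V\to U\to0,\qquad |Z|=2.$$
Let $L$ be the preimage of $T$ in $V\rtimes\mathrm{GL}(U)\le\mathrm{AGL}_4(2)$. It is transitive on $V$, and it is a central extension of $T$ with kernel $Z$.

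Suppose that this central extension splits. A complement then has an orbit of length $8$ mapping onto $U$. The differences of points in this orbit span a submodule mapping onto $U$, so they span $V$. Thus $V\cong A/Y$, where $A$ is the sum-zero submodule of the permutation module $\mathbb F_2^8$ and $\dim Y=3$.

An element of order $7$ has a one-dimensional fixed space on both $A$ and $V$. It therefore fixes no nonzero vector of $Y$. On the other hand, a Sylow $2$-subgroup fixes a nonzero vector of $Y$. This subgroup is transitive on the eight points, so the vector is the all-ones vector, which every element fixes. This is a contradiction.

So the extension is nonsplit and $L\cong\mathrm{SL}_2(7)$. Theorem C is proved. $\square$

*Proof of Corollary D.* The multiplicative group $H$ of a skew brace is a regular subgroup of the holomorph of its additive group; see [By2, §1]. A component $L$ would have orbits of length $|L|>16$, contrary to Theorem C. So $E(H)=1$.

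The two formulations are equivalent because $E(H)$ centralises the Fitting subgroup $F(H)$, and $F(H)E(H)$ contains its own centraliser [As, §31]. $\square$
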